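\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\eps}{\varepsilon}
\title{On the Number of Extra Balls Needed for Non-Uniform $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Non-Uniform $k$-center (NUkC), a metric space has to be covered by $k$ balls of prescribed radii, all scaled by a common dilation that is to be minimized. The problem is inapproximable, even on perturbation-resilient instances. The known algorithms for arbitrary radii therefore open additional balls, up to $\eps k$ of them in the best results so far. We determine how many are needed, up to a factor of $\log\log k$. First, we give a deterministic polynomial-time algorithm that uses the prescribed balls with $3+\eps$ times the optimal dilation, and only $O(\log^2 k)$ extra balls, each within a constant factor of the largest optimal radius. Second, under the Exponential Time Hypothesis, $\Omega(\log^2 k/\log\log k)$ extra balls are necessary, even on the real line and even if the dilation may be exponentially large. Under the randomized hypothesis, this remains true for perturbation-resilient instances. We also obtain the corresponding bounds for fire containment on trees: additive error $O(\log^2 n)$ is achievable, and $o(\log^2 n/\log\log n)$ is not.
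\end{abstract}

\section{Introduction}
\emph{Resource augmentation} is a standard response to a problem that cannot be approximated. The algorithm receives somewhat more resources than the optimum it is compared with, and one asks for the least augmentation that makes the problem tractable. We answer this question for the following generalization of $k$-center, due to Chakrabarty, Goyal and Krishnaswamy \cite{CGK}.

\begin{definition}[NUkC]
The input is a set $P$ of $n$ points in a metric space, radii $r_1>\dots>r_t\ge0$, and non-negative integers $k_1,\dots,k_t$ with sum $k$. A \emph{placement with dilation $\alpha$} consists of $k_i$ balls of radius $\alpha r_i$ (the balls of \emph{class} $i$) for every $i$, centered in $P$ and covering $P$. The goal is to find the least dilation, denoted by $\opt$.
\end{definition}

When $t$ is a constant, constant approximations exist. They were found for $t=2$ in \cite{CGK}, for $t=3$ in \cite{JRSS}, for $t=4$ in \cite{IV}, and recently for every fixed $t$ in \cite{ILP}. Bandyapadhyay \cite{Ban} solved the case of constant $t$ exactly under $2$-perturbation-resilience. For unbounded $t$, it is $\np$-hard to approximate $\opt$ even within an exponential factor \cite{CGK}, and perturbation resilience does not remove this hardness \cite{Ban}.

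Work on the general problem has therefore allowed more balls. Let $K_i=k_1+\dots+k_i$. Chakrabarty \emph{et al.} \cite{CGK} obtained a constant approximation with $O(k_i)$ balls of class $i$. Blauth, N\"obel and Zenklusen \cite{BNZ} obtained the ratio $15+\eps$ with $(1+\eps)K_i$ balls of the first $i$ classes. Blauth and Pr\"u{\ss}ner \cite{BP} improved this ratio to $8+\eps$ with a randomized algorithm, and to $2+\eps$ when $O_\eps(K_i)$ balls are allowed. All these algorithms may open $\Omega(k)$ extra balls for fixed $\eps$. To our knowledge, the existing hardness results did not exclude a constant number of extra balls.

The same gap exists for the closely related Resource Minimization for Fire Containment on Trees (RMFC-T). There the best algorithm uses $\lceil(1+\eps)\opt\rceil$ firefighters \cite{BNZ}, while the known hardness concerns only the exact optimum \cite{KM}.

\paragraph{Our results.} We show that in both problems the required augmentation is the square of a logarithm, up to a $\log\log$ factor. Let $\Delta=O(\log (2k)\log (2t))=O(\log^2(2k))$ be the quantity defined in Section~\ref{sec:prelim}.

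\begin{enumerate}
\item \emph{A $(3+\eps)$-approximation for NUkC with $\Delta$ extra balls} (Theorem~\ref{th:main}). The radii are arbitrary, and the extra balls have radius $O(\opt\cdot r_1/\eps)$.

\item \emph{An additive $O(\log^2 n)$-approximation for RMFC-T} (Theorem~\ref{th:trees}). The same rounding covers any NUkC instance by only $k$ balls, of which all but $\Delta$ have dilation $8\cdot\opt$. Under $2$-perturbation-resilience the factor $8$ becomes $1$.

\item \emph{A lower bound of $\Omega(\log^2 n/\log\log n)$ for both problems under the Exponential Time Hypothesis (ETH)} (Theorem~\ref{th:hard}). The bound is $\log^{2-\eps}n$ if $\np$ has no quasi-polynomial algorithms, and every constant multiple of $\log n$ if $\mathsf P\ne\np$. For NUkC it holds on the line, for exponential dilation, and even if every class receives that many extra balls. Under the randomized versions of these assumptions, it holds for perturbation-resilient instances. The natural LP has additive gap $\Omega(\log^2k)$ unconditionally (Theorem~\ref{th:gap}).
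\end{enumerate}

The algorithms rest on one trade. Suppose that the undecided part of a fractional solution can be covered by $m$ large balls. Buying a $\delta$ fraction of these costs $\delta m$, and it shrinks the rest of the undecided part by a factor $1+\delta$. This slack lets us drop all but $O(\log k/\delta)$ budget constraints, after which linear algebra leaves only $O(\log k/\delta)$ undecided places. With $\delta=\Theta(\log k/m)$ we halve $m$ at a cost of $O(\log k)$ balls.

The reduction recovers both logarithms. A recursive construction adds up the errors of $h$ copies of an $\np$-hard instance, and we repeat that construction at logarithmically many scales.

\paragraph{Related work and Open questions.} The halving scheme follows the pattern of the Karmarkar--Karp algorithm for bin packing \cite{KK} and of Bohus's bound for permutations \cite{Boh}. The sparsity of vertex solutions on trees, and the merging of levels at a multiplicative loss, are due to Adjiashvili, Baggio and Zenklusen \cite{ABZ}. Their sparsity argument alone gives $t$ extra balls, and $t$ can be as large as $k$. Lemma~\ref{lem:cgk} is the reduction of \cite{CGK}. Tripling a ball to absorb its smaller neighbors is a familiar step from \cite{CP}.

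Our recursion is inspired by Newman and Nikolov's discrepancy lower bound for three permutations \cite{NN}, and by its link with monotone matrices \cite{EPR}. Those results concern the existence of roundings, whereas we need a construction that has no error at all on satisfiable inputs. Superconstant additive hardness was recently proved for bin packing \cite{OAI,DA}; we do not use those results.

Our guarantee does not subsume the multiplicative ones of \cite{BNZ,BP}, which are better on prefixes with $\eps K_i<\Delta$. We leave open the remaining $\log\log$ factor, and whether the ratio $3+\eps$ can be lowered.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:trees} presents the rounding on trees, where it is simplest, and Section~\ref{sec:metric} carries it out in general metrics. Section~\ref{sec:hard} proves the lower bounds. Statements marked ($*$) are proved in the Appendix.

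\section{Preliminaries}\label{sec:prelim}
Logarithms are to base $2$, and $B(p,r)=\{q\in P: d(p,q)\le r\}$. In the algorithms we discard empty classes, so $t\le k$. Put $K_0=0$ and
\[
\Lambda=\lceil\log(k+1)\rceil,\qquad \Delta=\lceil 17\Lambda\log(2t)\rceil .
\]
Let $\rho_1\ge\dots\ge\rho_k$ be the radii listed with multiplicity, and let $\rho_j=\rho_1$ for $j\le0$.

\begin{observation}\label{obs:sort}
Suppose that a list sorted by class has at most $K_i+\Delta$ members of class at most $i$, for every $i$. If its $j$-th member has class $i$, then $r_i\le\rho_{j-\Delta}$.
\end{observation}

This holds because $j-\Delta\le K_i$.

A \emph{candidate ball} $B$ has a center $c(B)\in P$, a class $\ell(B)$, and radius $r(B)=\alpha r_{\ell(B)}$. The natural relaxation $\mathrm{LP}(\alpha)$ asks for weights $x_B\in[0,1]$ such that
\[
\sum_{B\ni q}x_B\ge1\quad(q\in P),\qquad \sum_{\ell(B)\le i}x_B\le K_i\quad(1\le i\le t).
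\]
The value $\opt$ is $0$ or has the form $d(p,q)/r_i$. We take the least such $\alpha$ for which $\mathrm{LP}(\alpha)$ is feasible. Then $\alpha\le\opt$, and after multiplying the radii by $\alpha$ we may assume $\alpha=1$.

A placement \emph{induces} a clustering by assigning each point to a ball that contains it. Following \cite{BL,Ban}, an instance is \emph{$\psi$-perturbation-resilient} ($\psi$-PR) if every metric $d'$ with $d/\psi\le d'\le d$ has a unique optimal clustering, and this clustering is the same for all $d'$.

A \emph{cut} in a rooted tree is a set of non-root nodes that meets every root--leaf path. A \emph{fractional cut} is a non-negative vector on the non-root nodes with sum at least $1$ on every such path. RMFC-T asks for the least integer $\opt$ such that some cut has at most $\opt$ nodes at each depth.

Both algorithms use the next lemma to choose the constraints that they keep.

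\begin{lemma}[$*$]\label{lem:check}
Let $F:\{0,\dots,t\}\to[0,2^\Lambda]$ be non-decreasing, and let $0<\delta\le1$. One can compute a set $C$ of at most $2+\Lambda/\delta$ indices, containing $t$, with the following property. For every $i$ there is an $i'\in C$ with $i'\ge i$ and $F(i')/(1+\delta)\le F(i)+1$.
\end{lemma}

\section{Rounding on Trees}\label{sec:trees}
Consider a rooted tree whose non-root nodes $V$ carry levels in $\{1,\dots,t\}$. Let $V_{\le i}$ be the set of nodes of level at most $i$.

\begin{lemma}\label{lem:tree}
Given a fractional cut $x$ with $x(V)\le k$, one can find in polynomial time a cut $S$ inside the support of $x$ such that $|S|\le k$ and $|S\cap V_{\le i}|\le x(V_{\le i})+\Delta$ for all $i$.
\end{lemma}

\begin{proof}
By lowering values from the root downwards, we make $x$ \emph{normal}, meaning that every root--leaf path has sum exactly $1$. A \emph{head} of a normal vector is a node with value in $(0,1)$ that has no proper ancestor in the support. Every root--leaf path contains either a node of value $1$, or exactly one head.

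\begin{quote}
\textbf{Claim.} Given a normal $y$ and a set $C$ of levels, one can find a normal $z$ with support inside that of $y$, with at most $|C|$ heads, and with $z(V_{\le i})\le y(V_{\le i})$ for all $i\in C$.
\end{quote}

To see this, let $z$ be a vertex of the polytope of normal vectors that satisfy the support condition and these inequalities. For a head $v$ of $z$, consider the direction equal to $1$ at $v$, to $-z_w/(1-z_v)$ at each proper descendant $w$, and to $0$ elsewhere. It preserves all path sums. The directions of different heads have disjoint supports, all inside the support of $z$. If there were more than $|C|$ heads, a non-zero combination of them would also preserve $z(V_{\le i})$ for all $i\in C$. We could move along it both ways, which is impossible at a vertex. This proves the claim. Note that a node with $y_v=1$ also has $z_v=1$.

We first apply the claim with all $t$ levels, so that $x$ has $m\le t$ heads. While $m\ge8\Lambda$, we perform the following round. Let $I(i)$ count the nodes of value $1$ in $V_{\le i}$, and let $F(i)=x(V_{\le i})-I(i)$. The heads have disjoint subtrees, each of mass at least $1$, so $F(t)\ge m$. Put $\delta=4\Lambda/m$ and
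\[
y_v=\begin{cases}1&\text{if }x_v=1,\\ (x_v+\delta)/(1+\delta)&\text{if $v$ is a head},\\ x_v/(1+\delta)&\text{otherwise.}\end{cases}
\]
Then $y$ is normal and
\[
y(V_{\le i})\le I(i)+\frac{F(i)+\delta m}{1+\delta}.
\]
In particular, $y(V)\le x(V)$. Take $C$ from Lemma~\ref{lem:check}, and take $z$ from the claim. The vector $z$ has at most $2+m/4\le m/2$ heads, and $z(V)\le x(V)$ because $t\in C$. The function $z(V_{\le i})-I(i)$ is non-decreasing in $i$. So, with $i'$ as in Lemma~\ref{lem:check},
\[
z(V_{\le i})-I(i)\le z(V_{\le i'})-I(i')\le\frac{F(i')}{1+\delta}+\delta m\le F(i)+1+4\Lambda .
\]
Thus replacing $x$ by $z$ raises each prefix sum by at most $5\Lambda$.

After at most $\log t$ rounds we have $m<8\Lambda$. Let $S$ consist of the heads and the nodes of value $1$. Then $|S|\le x(V)\le k$, and the total increase of each prefix is at most $5\Lambda\log t+8\Lambda\le\Delta$. A round multiplies the common denominator by $m+4\Lambda$ and by the determinant of a $0/1$ matrix, so all numbers have polynomial length.
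\end{proof}

To apply this to NUkC we use the following form of the reduction in \cite{CGK}.

\begin{lemma}[$*$]\label{lem:cgk}
From a solution of $\mathrm{LP}(1)$ one can compute a tree with levels in $\{1,\dots,t\}$, and a fractional cut $x$ with $x(V_{\le i})\le K_i$ for all $i$. Each node of level $i$ comes with a ball of radius $8r_i$, and the balls of any cut cover $P$.
\end{lemma}

\begin{theorem}\label{th:trees}
The following can be computed in polynomial time.
\begin{enumerate}
\item[(a)] For RMFC-T on $n$ nodes, a solution of value $\opt+O(\log^2n)$.
\item[(b)] For NUkC, a cover by $k$ balls of radii $8\cdot\opt\cdot\rho_{j-\Delta}$, for $j=1,\dots,k$. If $\rho_k>0$, this is a true approximation with ratio $8\max_j\rho_{j-\Delta}/\rho_j$.
\item[(c)] For NUkC under $2$-PR, a cover by $k$ balls of radii $\opt\cdot\rho_{j-\Delta}$, for $j=1,\dots,k$.
\end{enumerate}
\end{theorem}

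\begin{proof}
(a) Find the least integer $b\le\opt$ for which a fractional cut with entries at most $1$ has mass at most $b$ at each depth. Apply Lemma~\ref{lem:tree} with depths as levels and $k=t=n$. The resulting cut has at most $bi+\Delta$ nodes of depth at most $i$. Going from the bottom to depth $2$, keep at most $b$ chosen nodes at each depth and replace the others by their parents. At most $\max_i\,(bi+\Delta-b(i-1))=b+\Delta$ nodes end up at depth $1$.

(b) Combine Lemmas~\ref{lem:cgk} and \ref{lem:tree} with Observation~\ref{obs:sort}.

(c) For a guess $\alpha$, let the nodes of level $i$ be the components of the graph that joins points at distance at most $\alpha r_i$. They form a tree under inclusion. Call a node of level $i$ \emph{allowed} if it lies in a ball of radius $\alpha r_i$. Bandyapadhyay \cite[Sections 3 and 4.1]{Ban} proved that for a $2$-PR instance and $\alpha=\opt$, every optimal cluster of class $i$ is an allowed node of level $i$. So, for some $\alpha\le\opt$, we find a fractional cut on allowed nodes with $x(V_{\le i})\le K_i$ for all $i$. Now apply Lemma~\ref{lem:tree} and Observation~\ref{obs:sort}.
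\end{proof}

\section{NUkC with an Arbitrary Number of Radii Classes}\label{sec:metric}
The factor $8$ above comes from the passage to a tree. In this section we round in the metric itself.

\begin{theorem}\label{th:main}
Let $0<\eps\le2$. A deterministic polynomial-time algorithm covers $P$ by $k_i$ balls of radius $(3+\eps)\,\opt\cdot r_i$ for each $i$, together with $\Delta$ balls of radius $(26/\eps)\,\opt\cdot r_1$.
\end{theorem}

Put $\eta=\eps/2$ and $R=13r_1/\eta$. For a candidate ball $B$, let $B^+$ be the concentric ball of radius $(3+2\eta)r(B)$.

\subsection{Open Balls, Active Balls and Trials}
We maintain disjoint sets of \emph{open} and \emph{active} candidate balls, with weights $x_B\in(0,1]$ on the active ones. They satisfy the following invariant.
\begin{itemize}
\item[(I)] Every point lies in $B^+$ for an open ball $B$, or lies in active balls of total weight at least $1$.
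\end{itemize}
Initially no ball is open, and the active balls are the support of the LP solution.

For an active ball $B$, let $N[B]$ be the set of active balls that meet $B$, including $B$ itself. Call $B$ \emph{dominant} if all members of $N[B]$ have radius at most $(1+\eta)r(B)$. In that case $B^+$ contains all of them. A dominant ball admits two operations.
\begin{itemize}
\item \emph{Opening} $B$ makes it open and deletes the other members of $N[B]$.
\item \emph{Closing} $B$, allowed if $x_B<1$, deletes $B$. Every other $B'\in N[B]$ receives the weight $\hat x_{B'}=\min\{1,\,x_{B'}/(1-x_B)\}$.
\end{itemize}
Opening preserves (I), since $B^+$ contains every ball that stops being active. Closing can hurt only points of $B$. If such a point relied on active balls, then the other members of $N[B]$ gave it weight at least $1-x_B$, and they now give it at least $1$. So closing also preserves (I).

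A \emph{trial} is a dominant ball $B$ with $x_B<1$ whose operation has been postponed. It carries a number $q_B\in(0,1)$, which one may think of as the probability of opening it. We keep the sets $N[B]$ of different trials pairwise disjoint. The \emph{usage} $z$ of the balls is defined as follows.
\begin{itemize}
\item For a trial $B$, put $z_B=q_B$, and put $z_{B'}=(1-q_B)\hat x_{B'}$ for the other $B'\in N[B]$.
\item Every other active ball has $z_B=x_B$. Open balls have usage $1$, and deleted balls have usage $0$.
\end{itemize}
Starting a trial with $q_B=x_B$ increases no usage, and neither does opening a dominant ball of weight $1$ whose $N[B]$ is disjoint from those of the trials. If $q_B$ reaches $1$ or $0$, we open or close $B$, respectively, and no usage changes. By disjointness, none of these steps affects another trial.

\subsection{Extra Balls and Loads}
We also maintain \emph{extra balls}. Each extra ball $E$ has radius $R$ and a weight $p_E\in[0,1]$. An open or active ball $B$ may have one \emph{owner}, which is an extra ball containing $B^+$. A ball keeps its owner when it is opened. Let $p(B)$ be the weight of the owner of $B$, or $0$ if it has none. For $0\le i\le t$, define the \emph{load}
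\[
\Phi(i)=\sum_Ep_E+\sum_{\ell(B)\le i}(1-p(B))\,z_B .
\]
Thus $\Phi(0)$ is the total weight of the extra balls. The loads are affine in $q$ when $p$ is fixed, and affine in $p$ when $q$ is fixed.

For a set $C$ of indices, the procedure $\textsc{Settle}(C)$ repeats the first applicable step below, until neither applies.
\begin{enumerate}
\item[(S1)] If there are more than $|C|$ trials, move $q$ in a non-zero direction that preserves $\Phi(i)$ for all $i\in C$. Stop when a coordinate reaches $0$ or $1$, and resolve all trials for which this happens.
\item[(S2)] If some dominant $B$ has $N[B]$ disjoint from $N[B']$ for every trial $B'$, then open $B$ if $x_B=1$, and otherwise start a trial at $B$.
\end{enumerate}

\begin{lemma}\label{lem:settle}
$\textsc{Settle}(C)$ stops after polynomially many steps and does not increase $\Phi(i)$ for $i\in C$. At the end there are at most $|C|$ trials. Moreover, for every active ball $B$ there is a trial $B'$ with $B^+\subseteq B(c(B'),R)$.
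\end{lemma}

\begin{proof}
Each step removes an active ball or starts a trial, and a ball becomes a trial at most once. The statements on the loads and on the number of trials follow from the description.

For the last statement, put $B_0=B$. While $B_j$ is not dominant, choose $B_{j+1}\in N[B_j]$ with $r(B_{j+1})>(1+\eta)r(B_j)$. This ends at a dominant ball $B_s$, and $\sum_jr(B_j)\le(1+1/\eta)r_1$. Since (S2) does not apply, $N[B_s]$ shares a ball with $N[B']$ for some trial $B'$. Therefore
\[
d(c(B),c(B'))\le2(1+1/\eta)r_1+4r_1 .
\]
Adding the radius of $B^+$ gives at most $(9+2\eta+2/\eta)r_1\le R$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
We begin with $\textsc{Settle}(\{1,\dots,t\})$. Let $m$ denote the number of trials plus the number of extra balls with weight in $(0,1)$. At this point $m\le t$ and $\Phi(i)\le K_i$ for $0\le i\le t$. While $m\ge16\Lambda$, we perform a round with $\delta=8\Lambda/m$.

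At the start of the round, let $I(i)$ count the extra balls of weight $1$ and the unowned open balls of class at most $i$. These objects never change again. Put $F(i)=\Phi(i)-I(i)$. This function is non-negative and non-decreasing, and we maintain $F(t)\le k$. Take $C$ from Lemma~\ref{lem:check}. The round has four steps.
\begin{enumerate}
\item Create an extra ball of weight $0$ at the center of each trial. Give every unowned active ball one of these as its owner, which is possible by Lemma~\ref{lem:settle}. Call the new extra balls and those of weight in $(0,1)$ \emph{live}. There are $m$ live balls.
\item Replace $p_E$ by $(p_E+\delta)/(1+\delta)$ for every live $E$.
\item Move the vector of live weights to a vertex of the polytope cut out of $[0,1]^m$ by keeping $\Phi(i)$ fixed for $i\in C$. Discard the extra balls of weight $0$. The balls that they owned become unowned.
\item Run $\textsc{Settle}(C)$.
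\end{enumerate}

Step 3 leaves at most $|C|$ fractional extra balls, and Step 4 leaves at most $|C|$ trials. So the new value of $m$ is at most $2|C|\le4+m/4\le m/2$.

Step 1 changes no load. After it, every non-zero term of $F$ belongs to a live ball or to a ball with a live owner. Step 2 divides $1-p_E$ by $1+\delta$ for each live $E$. Hence, after Step 2, the load at $i$ is exactly
\begin{equation}\label{eq:load}
I(i)+\frac{F(i)+\delta m}{1+\delta}.
\end{equation}
Let $\Phi'$ be the load at the end of the round. For $i\in C$, the value $\Phi'(i)$ is at most \eqref{eq:load}. Taking $i=t$ shows that the new $F(t)$ is at most $\max\{F(t),m\}\le k$, as required.

The function $\Phi'-I$ is non-decreasing. So for every $i$, with $i'$ as in Lemma~\ref{lem:check},
\[
\Phi'(i)-I(i)\le\Phi'(i')-I(i')\le\frac{F(i')}{1+\delta}+\delta m\le F(i)+1+8\Lambda .
\]
Thus a round raises each load by at most $9\Lambda$. There are at most $\log t$ rounds.

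When $m<16\Lambda$, we perform Step 1 once more and give all live balls weight $1$. This raises each load by less than $16\Lambda$. Now every extra ball has weight $1$, and every active ball has an owner. Let $S$ be the set of unowned open balls. By (I), the extra balls and the balls $B^+$ with $B\in S$ cover $P$. If there are $e$ extra balls, then for $0\le i\le t$,
\[
e+|\{B\in S:\ell(B)\le i\}|=\Phi(i)\le K_i+9\Lambda\log t+16\Lambda\le K_i+\Delta-1 .
\]
The spare unit pays for keeping all numbers short (Appendix~\ref{ap:bits}).

List the extra balls first, and then the balls $B^+$ with $B\in S$ in order of class. The case $i=0$ gives $e\le\Delta$, and the case $i=t$ shows that the list has at most $k+\Delta$ members. The first $\Delta$ members have radius at most $R$. By Observation~\ref{obs:sort}, the member in position $\Delta+j$ has radius at most $(3+\eps)\rho_j$. \qed

\section{Hardness of Approximation}\label{sec:hard}
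ETH asserts that 3SAT on $\nu$ variables cannot be solved in time $2^{o(\nu)}$ \cite{IPZ}.

\begin{theorem}\label{th:hard}
Fix a positive integer $a$ and let $\gamma=2^{n^a}$. Consider the task of covering a NUkC instance on $n$ points of the real line with dilation at most $\gamma\cdot\opt$, using at most $k_i+f(n)$ balls of class $i$ for every $i$. This task has no polynomial-time algorithm in any of the following cases.
\begin{enumerate}
\item[(a)] $f(n)=A\log n$ for any constant $A$, unless $\mathsf P=\np$.
\item[(b)] $f(n)=\log^{2-\eps}n$ for any $\eps>0$, unless $\np\subseteq\mathsf{DTIME}(2^{\mathrm{polylog}\,n})$.
\item[(c)] $f(n)=c_0\log^2n/\log\log n$ for some constant $c_0>0$, unless ETH fails.
\end{enumerate}
The same holds for finding a solution of value $\opt+f(n)$ to RMFC-T on $n$ nodes. For NUkC it also holds on $\gamma$-PR instances, under the randomized versions of the three assumptions.
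\end{theorem}

The NUkC instances have $k\le n$ and $\log k=\Theta(\log n)$, so the bounds can be read in terms of $k$. We reduce from 3SAT through the following problem.

\medskip
\noindent\textsc{Prefix Cover}

INSTANCE: A set of items, a sequence $G_1,\dots,G_L$ of non-empty sets of items, positive integer weights $w_1,\dots,w_L$, and an integer $\kappa$.

QUESTION: Is there a \emph{feasible} set $Z$ of at most $\kappa$ items? Here $Z$ is feasible if
\[
\sigma_i(Z):=\sum_{j\le i}w_j\,(|Z\cap G_j|-1)\ge0\qquad\text{for all }1\le i\le L .
\]

\begin{lemma}\label{lem:prefix}
Let $\varphi$ be a 3-CNF formula with $c$ clauses, let $N=4c$ and $h\ge1$, and put $s=h\lceil\log N\rceil$. In time $N^{O(h)}$ one can either detect that $\varphi$ is unsatisfiable, or build a \textsc{Prefix Cover} instance with weights at most $2^s$ and the following properties.
\begin{enumerate}
\item[(i)] If $\varphi$ is satisfiable, some set $Z^*$ of $\kappa$ items meets every $G_i$ exactly once.
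\item[(ii)] If $\varphi$ is unsatisfiable, every feasible set has at least $\kappa+sh/48$ items.
\item[(iii)] If $\varphi$ has exactly one satisfying assignment, then $Z^*$ is the only feasible set of at most $\kappa$ items.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{lem:prefix}}
\paragraph{The base system.} We may assume that $\varphi$ has at least three variables, all of which occur. Give each clause a \emph{scope} of exactly three variables that includes its own. An item is a clause together with an assignment of its scope that satisfies it. We form two kinds of sets.
\begin{itemize}
\item For each clause, take the set of its items.
\item For a variable $v$, let $C_1,\dots,C_d$ be the clauses whose scopes contain $v$, with indices taken cyclically. For each $j$, take the set consisting of the items of $C_j$ with $v$ true and the items of $C_{j+1}$ with $v$ false.
\end{itemize}
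There are $N=4c$ sets, and each item lies in exactly four of them.

Call a set of items \emph{exact} if it meets each of these sets exactly once. An exact set has one item per clause, and the sets of the second kind force these items to agree on every variable. So the exact sets correspond bijectively to the satisfying assignments, and each has $c$ items. If one of the $N$ sets is empty, we report that $\varphi$ is unsatisfiable.

\paragraph{Adding up $h$ errors.} We define two words $U_h$ and $V_h$. Their letters are sets from disjoint copies of the base system, and $V_h$ is a rearrangement of $U_h$. The words $U_0$ and $V_0$ are empty.

For $h\ge1$, take a new copy of the base system with sets $H_1,\dots,H_N$, called the \emph{top} copy. Also take $2N$ disjoint new copies $(U^j,V^j)$ of the pair $(U_{h-1},V_{h-1})$. For $1\le j\le N$, put
\[
X_j=H_jU^j,\qquad Y_j=H_jV^j,\qquad X_{N+j}=U^{N+j}H_j,\qquad Y_{N+j}=V^{N+j}H_j ,
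\]
and define
\[
U_h=X_1X_2\cdots X_{2N},\qquad V_h=Y_{2N}\cdots Y_2Y_1 .
\]
The pair involves at most $(2N)^h$ copies of the base system. Each set of each copy occurs twice in $U_h$ and twice in $V_h$.

Fix a set $Z$ of items. Put $\chi(G)=|Z\cap G|-1$, and extend $\chi$ additively to words. Let $e$ be the number of items of $Z$ in the copies of the pair, minus $c$ times the number of these copies. Since each item lies in four sets,
\begin{equation}\label{eq:total}
\chi(U_h)=\chi(V_h)=8e .
\end{equation}
Define the \emph{defect} of the pair as
\[
D(U_h,V_h)=\chi(U_h)-\min\bigl(\chi(U')+\chi(V')\bigr),
\]
where $U'$ ranges over the prefixes of $U_h$, and $V'$ over those of $V_h$. Taking $U'$ empty and $V'=V_h$ shows that the defect is non-negative.

\begin{lemma}\label{lem:defect}
If $Z$ is exact on no copy, then $D(U_h,V_h)\ge h$. If $Z$ fails to be exact on some copy, then $D(U_h,V_h)\ge1$.
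\end{lemma}

\begin{proof}
Let $1\le j\le 2N$, and let $H$ be the set of the top copy that occurs in $X_j$. Take a prefix of $U_h$ that ends within $U^j$ and a prefix of $V_h$ that ends within $V^j$, at positions that attain $D(U^j,V^j)$.

The blocks appear in opposite orders in the two words. So for every $j'\ne j$, exactly one of $X_{j'}$ and $Y_{j'}$ is included, and these two have the same value of $\chi$. The letter $H$ of the $j$-th block is in both prefixes if $j\le N$, and in neither if $j>N$. Since $\chi(X_j)=\chi(H)+\chi(U^j)$, we obtain
\[
D(U_h,V_h)\ge
\begin{cases}
D(U^j,V^j)-\chi(H)&\text{if }j\le N,\\
D(U^j,V^j)+\chi(H)&\text{if }j>N .
\end{cases}
\]
If $Z$ is not exact on the top copy, then some $H$ has $\chi(H)\ne0$. One of its two blocks then gives $D(U_h,V_h)\ge D(U^j,V^j)+1$. If $Z$ is exact on the top copy, then $D(U_h,V_h)\ge D(U^j,V^j)$ for every $j$. Both statements follow by induction on $h$.
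\end{proof}

\paragraph{Repeating at $s$ scales.} Take $s$ disjoint copies $(U^{(b)},V^{(b)})$ of $(U_h,V_h)$. The sequence $G_1,\dots,G_L$ is the word
\[
U^{(1)}V^{(1)}\,U^{(2)}V^{(2)}\cdots U^{(s)}V^{(s)},
\]
and the letters of $U^{(b)}V^{(b)}$ have weight $2^b$. Let $\kappa$ be $c$ times the total number of copies of the base system. Choosing an exact set in every copy proves (i).

Now let $Z$ be feasible. Let $e_b$ and $D_b$ be the values of $e$ and of the defect for the $b$-th pair. Write the value of $\sigma$ at the end of $V^{(b)}$ as $16\cdot2^b\,\theta_b$, with $\theta_0=0$. Feasibility gives $\theta_b\ge0$, and \eqref{eq:total} gives $\theta_b=\theta_{b-1}/2+e_b$. Therefore
\begin{equation}\label{eq:excess}
|Z|-\kappa=\sum_{b=1}^se_b\ge\frac12\sum_{b=1}^s\theta_b .
\end{equation}

Let $U'$ and $V'$ attain the defect $D_b$. The values of $\sigma$ at the ends of these two prefixes are
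\[
2^b\bigl(8\theta_{b-1}+\chi(U')\bigr)\qquad\text{and}\qquad2^b\bigl(8\theta_{b-1}+8e_b+\chi(V')\bigr).
\]
Both are non-negative. Adding them and using $\chi(U')+\chi(V')=8e_b-D_b$ gives
\begin{equation}\label{eq:defect}
D_b\le16\theta_{b-1}+16e_b=8\theta_{b-1}+16\theta_b .
\end{equation}

If $\varphi$ is unsatisfiable, then every $D_b$ is at least $h$ by Lemma~\ref{lem:defect}. Summing \eqref{eq:defect} gives $24\sum_b\theta_b\ge sh$, and \eqref{eq:excess} proves (ii).

If $|Z|\le\kappa$, then \eqref{eq:excess} forces every $\theta_b$ to vanish, and \eqref{eq:defect} forces every $D_b$ to vanish. By Lemma~\ref{lem:defect}, $Z$ is exact on every copy. This proves (iii). \qed

\subsection{Hardness on the Real Line}\label{sec:line}
Let $g$ be the largest integer smaller than $sh/48$, and put $M=\kappa+(L+1)g+1$. We number the radii classes $0,1,\dots,L$. Their budgets are
\[
k_0=\kappa,\qquad k_i=Mw_i(|G_i|-1)\quad(1\le i\le L),
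\]
with sum $k$. For every $i$ and every item of $G_i$, the item receives $Mw_i$ \emph{packets} of type $i$. Each packet has $k+(L+1)g+1$ points. We identify an item with the union of its packets. Let $n$ be the total number of points.

Put $\beta=n(\gamma+2)$, $\lambda_i=\beta^{L-i}$ for $-1\le i\le L$, and $r_i=n\lambda_i$ for $0\le i\le L$. Number the items, the packets within each item, and the points within each packet consecutively from $0$. If packet $v$ of item $u$ has type $i$, place its point number $p$ at
\[
u\lambda_{-1}+v\lambda_0+p\lambda_i .
\]
All coordinates have $n^{O(1)}$ bits. Since $\lambda_{i-1}-n\lambda_i>\gamma r_i$, the following hold.
\begin{itemize}
\item[(G1)] An item has diameter at most $r_0$, and a packet of type $i$ has diameter at most $r_i$.
\item[(G2)] Different items are more than $\gamma r_0$ apart, and different packets are more than $\gamma r_1$ apart.
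\item[(G3)] For $i<L$, the points of a packet of type $i$ are more than $\gamma r_{i+1}$ apart.
\end{itemize}

\begin{lemma}\label{lem:line}
If $\varphi$ is satisfiable, then $\opt\le1$. Conversely, consider a cover with dilation at most $\gamma$ and at most $k_i+g$ balls of each class $i$. Then the set $Z$ of items that contain the center of a ball of class $0$ is feasible. Moreover, every packet outside $Z$ contains the center of a ball of class at least $1$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is satisfiable. Place a ball of class $0$ in every item of $Z^*$. Exactly $k_i$ packets of type $i$ remain, and we place a ball of class $i$ in each. By (G1), this covers all points.

For the converse, take a packet of type $j$ outside $Z$. By (G2), it meets no ball of class $0$ and no ball centered outside the packet. By (G3), a ball of class greater than $j$ covers at most one of its points. The packet has more points than there are balls. So it contains the center of a ball whose class lies in $\{1,\dots,j\}$. Counting the packets of types $1,\dots,i$ outside $Z$ gives
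\[
\sum_{j=1}^iMw_j\,(|G_j|-|Z\cap G_j|)\le\sum_{j=1}^i(k_j+g).
\]
That is, $-M\sigma_i(Z)\le ig<M$. Since $\sigma_i(Z)$ is an integer, it is non-negative.
\end{proof}

In the converse we have $|Z|\le\kappa+g<\kappa+sh/48$. By Lemma~\ref{lem:prefix}(ii), such a cover exists only if $\varphi$ is satisfiable. So an algorithm for the task of Theorem~\ref{th:hard} with $f(n)\le g$ decides $\varphi$: we run it and check its output.

It remains to choose $h$. The numbers $L,\kappa,M,2^s$ and $n$ are all at most $N^{O(h)}$. A clause set of weight $2^s$ has at least four items, so $n\ge k\ge2^s\ge N^h$. Hence $\log k$, $\log n$ and $s$ are all $\Theta(h\log N)$, with absolute constants, and
\[
g+1=\Omega(h\log n)=\Omega(\log^2n/\log N).
\]
\begin{itemize}
\item For (a), let $h$ be a sufficiently large constant. The reduction takes polynomial time.
\item For (b), let $h=\lceil\log N\rceil^{j}$ for a constant integer $j>1/\eps$. Then $g=\Omega(\log^{2-1/(j+1)}n)$, and the reduction takes quasi-polynomial time.
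\item For (c), note that $N$ is polynomial in the number $\nu$ of variables. Let $h=\lceil N^\xi\rceil$, where the constant $\xi>0$ is so small that $h\log N=o(\nu)$. Then $n^{O(1)}=2^{o(\nu)}$ and $\log N=\Theta(\log\log n)$.
\end{itemize}
This proves the first part of Theorem~\ref{th:hard}.

\subsection{Hardness under Perturbation Resilience}
\begin{lemma}\label{lem:pr}
If $\varphi$ has exactly one satisfying assignment, then the instance of Section~\ref{sec:line} is $\gamma$-PR.
\end{lemma}

\begin{proof}
Let $d/\gamma\le d'\le d$, and take an optimal placement for $d'$. Its dilation is at most $1$. So each of its balls of class $i$ lies in the concentric $d$-ball of radius $\gamma r_i$. Apply Lemma~\ref{lem:line} to these $d$-balls. The set $Z$ is feasible and has at most $\kappa$ items, so $Z=Z^*$ by Lemma~\ref{lem:prefix}(iii).

Thus every item of $Z^*$ contains exactly one center of class $0$. There are exactly $k_1+\dots+k_L$ packets outside $Z^*$, and each contains a center of class at least $1$. This accounts for all the balls. By (G2), no ball leaves its item or packet. So the induced clusters must be the items of $Z^*$ and the packets outside $Z^*$, whatever $d'$ is.
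\end{proof}

Valiant and Vazirani \cite{VV} give a randomized polynomial-time map on 3-CNF formulas that preserves unsatisfiability, and that turns a satisfiable formula into a uniquely satisfiable one with inverse polynomial probability. We apply this map before our reduction. An algorithm that is correct on $\gamma$-PR instances succeeds whenever the new formula is uniquely satisfiable, by Lemma~\ref{lem:pr}. If the formula is unsatisfiable, no output passes our check, and we stop the algorithm at its time bound.

The map increases $N$ only polynomially, so the three choices of $h$ still work. Repetition gives one-sided-error algorithms for 3SAT in polynomial, quasi-polynomial and $2^{o(\nu)}$ time, respectively. This proves the statement on $\gamma$-PR instances.

\subsection{Hardness of RMFC-T}
Keep the numbers $g$, $M$ and $k_i$, and put $b=\max_ik_i$. The root has one child for each item. For every packet of type $i$, attach to its item a path that ends in a leaf of depth $i+1$. For $0\le i\le L$, attach to the root $b-k_i$ further paths that end in leaves of depth $i+1$. The number of nodes lies between $N^h$ and $N^{O(h)}$.

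If $\varphi$ is satisfiable, choose the nodes of $Z^*$ and all leaves that are not below them. This cut has exactly $b$ nodes at each depth.

Conversely, take a cut with at most $b+g$ nodes at each depth, and let $Z$ be its set of item nodes. The cut contains the $b-\kappa$ leaves of depth $1$, so $|Z|\le\kappa+g$. Every attached path that is not below $Z$ needs a node of its own. Counting the paths whose leaves have depth at most $i+1$ gives
\[
(b-\kappa)+\sum_{j=1}^i\Bigl(Mw_j(|G_j|-|Z\cap G_j|)+b-k_j\Bigr)\le(i+1)(b+g).
\]
Hence $-M\sigma_i(Z)\le\kappa+(i+1)g<M$. So $Z$ is feasible, and $\varphi$ is satisfiable. The same choices of $h$ complete the proof of Theorem~\ref{th:hard}. \qed

\subsection{The Integrality Gap}
No complexity assumption is needed to see that our rounding is optimal with respect to the LP, up to a constant factor.

\begin{theorem}\label{th:gap}
There are NUkC instances on the line, with $k$ arbitrarily large, such that $\mathrm{LP}(1)$ is feasible but every cover with dilation at most $\gamma$ exceeds some budget $k_i$ by $\Omega(\log^2k)$.
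\end{theorem}

\begin{proof}
Let $\varphi$ consist of all eight clauses on three variables, and let $h$ grow. For each clause, give weight $1/4$ to the four assignments whose parity differs from that of the falsifying assignment. Under these weights each variable is true with probability $1/2$. So every set of the base system has weight exactly $1$.

In the instance of Section~\ref{sec:line}, take an item of weight $y$. Give weight $y$ to a ball of class $0$ centered in it. In each of its packets, give weight $1-y$ to a ball whose class is the type of the packet. Every point is covered, and class $i$ has total weight exactly $k_i$. So $\mathrm{LP}(1)$ is feasible.

Since $\varphi$ is unsatisfiable, every cover with dilation at most $\gamma$ exceeds some budget by more than $g$. Here $N=32$, so $g=\Omega(\log^2k)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABZ} D. Adjiashvili, A. Baggio and R. Zenklusen. Firefighting on trees beyond integrality gaps. \emph{ACM Trans. Algorithms}, 2019.
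\bibitem{Ban} S. Bandyapadhyay. On perturbation resilience of non-uniform $k$-center. arXiv:2004.12633, 2020.
\bibitem{BL} Y. Bilu and N. Linial. Are stable instances easy? \emph{Combin. Probab. Comput.}, 2012.
\bibitem{BNZ} J. Blauth, C. N\"obel and R. Zenklusen. Toward optimal approximations for resource-minimization for fire containment on trees and non-uniform $k$-center. arXiv:2512.17049, 2025.
\bibitem{BP} J. Blauth and S. Pr\"u{\ss}ner. Nearly optimal dilation for non-uniform $k$-center with constant-factor budget violation. arXiv:2611.17100, 2026.
\bibitem{Boh} G. Bohus. On the discrepancy of 3 permutations. \emph{Random Structures Algorithms}, 1990.
\bibitem{CGK} D. Chakrabarty, P. Goyal and R. Krishnaswamy. The non-uniform $k$-center problem. \emph{ACM Trans. Algorithms}, 2020.
\bibitem{CP} M. Charikar and R. Panigrahy. Clustering to minimize the sum of cluster diameters. \emph{J. Comput. Syst. Sci.}, 2004.
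\bibitem{DA} I. Doron-Arad. Additive $\Omega(\log^*\mathrm{OPT})$ gap for bin packing with three items per bin. arXiv:2611.09447, 2026.
\bibitem{EPR} F. Eisenbrand, D. P\'alv\"olgyi and T. Rothvo{\ss}. Bin packing via discrepancy of permutations. arXiv:1007.2170, 2010.
\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 2001.
\bibitem{ILP} Inamdar, Lochet and Panolan, 2026. Result cited as reported in \cite{BP}.
\bibitem{IV} T. Inamdar and K. Varadarajan. Non-uniform $k$-center and greedy clustering. \emph{SWAT}, 2022.
\bibitem{JRSS} X. Jia, L. Rohwedder, K. Sheth and O. Svensson. Towards non-uniform $k$-center with constant types of radii. \emph{SOSA}, 2022.
\bibitem{KK} N. Karmarkar and R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. \emph{FOCS}, 1982.
\bibitem{KM} A. King and G. MacGillivray. The firefighter problem for cubic graphs. \emph{Discrete Math.}, 2010.
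\bibitem{NN} A. Newman and A. Nikolov. A counterexample to Beck's conjecture on the discrepancy of three permutations. arXiv:1104.2922, 2011.
\bibitem{OAI} OpenAI. Additive hardness and unbounded configuration gaps in bin packing. Preprint, github.com/openai/math, 2026.
\bibitem{VV} L. G. Valiant and V. V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.}, 1986.
\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{lem:check}}
Put the indices with $F(i)<1$ in one group. Group the others by the value of $\lfloor\log_{1+\delta}F(i)\rfloor$. Since $\log(1+\delta)\ge\delta$ for $0<\delta\le1$, there are at most $2+\Lambda/\delta$ groups. Let $C$ contain the last index of every non-empty group, and let $i'$ be the last index in the group of $i$. In the first group $F(i')<1$, and in the others $F(i')\le(1+\delta)F(i)$. \qed

\section{Proof of Lemma \ref{lem:cgk}}
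Split the classes into consecutive \emph{windows} $1,\dots,\tau$. Window $a$ starts with the largest remaining radius $R_a$. It contains all remaining classes of radius greater than $R_a/2$, or all remaining classes if $R_a=0$. Then $R_{a+1}\le R_a/2$, and the last class $i(a)$ of the window satisfies $R_a\le2r_{i(a)}$.

For a point $q$, let $y_a(q)$ be the LP weight of the balls of window $a$ that contain $q$. Put $f_a(q)=y_1(q)+\dots+y_a(q)$.

Let $Q_{\tau+1}=P$. For $a=\tau,\dots,1$, construct $Q_a\subseteq Q_{a+1}$ as follows. Repeatedly pick an unassigned point $q\in Q_{a+1}$ with the largest $f_a(q)$. Add it to $Q_a$, and assign to it all unassigned points of $Q_{a+1}$ within distance $2R_a$, including $q$ itself.

The nodes of the tree are the pairs $(q,a)$ with $q\in Q_a$ and $1\le a\le\tau$. The node $(q,a)$ has level $i(a)$ and value $y_a(q)$. Its parent is the root if $a=1$. Otherwise its parent is $(q',a-1)$, where $q$ was assigned to $q'$.

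No ball of window $a$ contains two points of $Q_a$. So the nodes $(q,a)$ have total value at most the LP weight of window $a$, which gives $x(V_{\le i})\le K_i$ for all $i$.

By induction on $a$, the values on the path from the root to $(q,a)$ sum to at least $f_a(q)$. The inductive step uses $f_{a-1}(q')\ge f_{a-1}(q)$, which holds by the greedy order. The leaves are the nodes with $a=\tau$, and $f_\tau\ge1$. So $x$ is a fractional cut.

Finally, every point of $P$ is assigned to a leaf. The points assigned to leaves below $(q,a)$ are within distance $2(R_a+\dots+R_\tau)\le4R_a\le8r_{i(a)}$ of $q$. We associate the ball $B(q,8r_{i(a)})$ with that node. \qed

\section{Arithmetic in Theorem \ref{th:main}}\label{ap:bits}
Repeated division could produce long numbers, so we store all values as multiples of $1/W$ for an integer $W$. The weights $x_B$ are rounded up at the start and after each closing, which preserves (I). At those moments the affected balls belong to no trial, so their usages change by at most $1/W$. After each change of $p$ or $q$, the coordinates in $(0,1)$ are rounded to nearby multiples of $1/W$ in $(0,1)$.

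All usages and weights lie in $[0,1]$. So rounding one number changes a load by at most $(nt+1)/W$. The number of roundings is bounded by a polynomial in $n$ and $t$ that does not depend on $W$. For a sufficiently large polynomial $W$, the errors therefore sum to less than $1$.

These errors enter the estimates of Section~\ref{sec:metric} additively. The invariant $F(t)\le k$ becomes $F(t)\le k+1\le2^\Lambda$, which is all that Lemma~\ref{lem:check} requires. The final loads are at most $K_i+\Delta$, as used there.

\end{document}
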